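\documentclass[centertags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\nume}{\operatorname{Num}_{e}}
\newcommand{\hil}{\mathcal H}
\newcommand{\kil}{\mathcal K}
\newcommand{\nn}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Rellich's theorem for embedded eigenvalues]{On Rellich's theorem for embedded eigenvalues, the essential numerical range and an application to Schr\"odinger operators}
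\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple embedded eigenvalue of a selfadjoint holomorphic family, if it persists under the perturbation, is analytic whenever its derivative lies outside the essential numerical range of the perturbation. Nothing is assumed about the nature of the surrounding spectrum, and there is a version for multiple eigenvalues. The condition is sharp. Without it, the possible sets of eigenvalues are exactly the countable unions of graphs of uniformly operator Lipschitz functions.

As applications we obtain analyticity results for the critical curves of the numerical range, and we show that for generic $t$ all eigenfunctions of $-\Delta+V+tW$ decay exponentially if $W$ is positive and decaying. No decay or smoothness of $V$ is required.
\end{abstract}

\maketitle

\section{Introduction}

\emph{When does an eigenvalue of a selfadjoint operator depend analytically on a parameter?} For isolated eigenvalues of finite multiplicity of a holomorphic family, Rellich \cite{Rel} proved that it always does. His theorem also governs the geometry of the numerical range
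\[ \num(T)=\{\la Tx,x\ra:\|x\|=1\} \]
of a bounded operator $T$, whose support function is the top of the spectrum of $\Re(e^{-i\theta}T)$. In this way Narcowich \cite{Nar} showed that the boundary of $\num(T)$ is piecewise analytic where its supporting lines miss the essential numerical range
\[ \nume(T)=\{\lim_n\la Tx_n,x_n\ra:\|x_n\|=1,\ x_n\rightharpoonup0\}, \]
see also \cite{LS}. In the same spirit, boundary points of infinite curvature other than corners belong to the essential spectrum. Hansmann \cite{Han} extended this last fact to unbounded operators. Both results put the blame for irregular behavior on the essential spectrum. We want to find out how much irregularity it really causes.

An eigenvalue embedded in the essential spectrum will often disappear under a perturbation, so the question concerns those which persist. Howland \cite{How} showed that they are analytic if a weighted resolvent continues meromorphically across the real axis. Complex scaling \cite{AC} and its abstract versions, for which we refer to Engelmann, M{\o}ller and Rasmussen \cite{EMR}, lead to an analytic perturbation theory as well. Limiting absorption and Mourre estimates give results of finite smoothness \cite{AHM,FMS}, and Griesemer and Hasler \cite{GH} obtained analytic ground states for models of matter and radiation by renormalization. The last two authors also formulate the natural conjecture that a persistent simple eigenvalue is always analytic, and dismiss it with a counterexample.

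Each of these positive results rests on detailed information about the spectrum around the eigenvalue. We will show that such information can be dispensed with, and that the conjecture becomes true under one condition on the first derivative. Suppose, for instance, that $A$ and $B$ are bounded and selfadjoint, that $\lambda(0)$ is a simple eigenvalue of $A$, and that
\[ (A+tB)x(t)=\lambda(t)x(t),\qquad \|x(t)\|=1,\qquad x(t)\to x(0)\quad(t\to0). \]
Our main theorem then says that \emph{$\lambda(t)$ is analytic near $t=0$ provided that}
\begin{equation}\label{eq:intro}
\la Bx(0),x(0)\ra\notin\nume(B).
\end{equation}
The eigenvalue may sit at a threshold, in singular continuous spectrum or in dense point spectrum. For compact $B$, condition (\ref{eq:intro}) only asks that the first order shift does not vanish.

We will also describe what happens when (\ref{eq:intro}) is violated. For every $B$, every smooth function whose derivative at $0$ is interior to $\nume(B)$ occurs locally as $\lambda(t)$ for a suitable $A$. Even so, eigenvalues cannot move arbitrarily. We characterize the sets $\{(t,\lambda):\lambda\in\sigma_p(A+tB)\}$ completely, and find that operator Lipschitz functions take the place of analytic ones.

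For Schr\"odinger operators, analyticity has a further consequence: persistent eigenfunctions satisfying the analog of (\ref{eq:intro}) must decay exponentially. In particular, if $W$ is positive and decays, then for generic $t$ every eigenfunction of $-\Delta+V+tW$ decays exponentially.

Section 2 contains definitions and two elementary lemmas. The abstract results are stated in Section 3, and the longer proofs follow in Sections 4 and 5. Schr\"odinger operators are the subject of Section 6.

\section{Preliminaries about holomorphic families and their eigenvectors}

Let $\hil$ be a separable complex Hilbert space, with scalar product linear in the first argument. By a \emph{holomorphic family} on an open interval $I$ we mean a selfadjoint family $H(t)$ of type (B), see \cite[Section VII.4]{Kato}. That is, $H(t)$ is associated with a closed sectorial form $h(t)$ which has a fixed dense domain, is holomorphic in a complex neighborhood of $I$, and is symmetric for $t\in I$. The family is called \emph{bounded} if its values are bounded operators.

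The \emph{slope} of an eigenvector $x$ of $H(t)$ is the number $h'(t)[x,x]/\|x\|^2$. For $t\in I$ and $\lambda,c\in\mr$ we put
\[ \nn(t,\lambda,c)=\{x\in\ker(H(t)-\lambda): h'(t)[x,y]=c\la x,y\ra\text{ for all }y\in\ker(H(t)-\lambda)\}. \]
These are the subspaces singled out by first order perturbation theory. An eigenvector $x_0$ of $H(t_0)$ is called \emph{persistent} if for all real $t$ near $t_0$ there is an eigenvector $x(t)$ of $H(t)$ such that $x(t)\to x_0$ as $t\to t_0$. We do not ask for any regularity of $x(t)$ at $t\ne t_0$.

A \emph{singular sequence} for $H(t)$ at $\lambda$ consists of unit vectors $x_n\rightharpoonup0$ in the domain of $H(t)$ with $(H(t)-\lambda)x_n\to0$. We define the \emph{local essential numerical range} of the perturbation by
\[ \nume(t,\lambda)=\{\lim_n h'(t)[x_n,x_n]:(x_n)\text{ is a singular sequence for $H(t)$ at }\lambda\}. \]
It is empty if $\lambda\notin\sigma_{ess}(H(t))$. For a bounded family it is contained in $\nume(H'(t))$, which is the convex hull of $\sigma_{ess}(H'(t))$. We call the perturbation \emph{relatively compact} if each $h'(t)$ is a compact form on the form domain, and in this case $\nume(t,\lambda)\subset\{0\}$. Finally, if $c\notin\nume(t,\lambda)$, then $\nn(t,\lambda,c)$ contains no infinite orthonormal sequence and so has finite dimension.

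The first lemma allows us to restrict all local arguments to bounded families.

\begin{lemma}\label{lem:red}
Let $t_0\in I$ and let $\gamma$ be large. Then $R(t)=-(H(t)+\gamma)^{-1}$ is a bounded holomorphic family near $t_0$ with the same eigenvectors as $H(t)$. On passing from $H$ to $R$, the spaces $\nn(t,\lambda,c)$ and the relation $c\in\nume(t,\lambda)$ are preserved if $\lambda$ and $c$ are replaced by $-(\lambda+\gamma)^{-1}$ and $(\lambda+\gamma)^{-2}c$.
\end{lemma}

\begin{proof}
For holomorphy see \cite[Theorem VII.4.2]{Kato}. The resolvent identity gives $\la R'(t)x,y\ra=h'(t)[R(t)x,R(t)y]$ for real $t$, which proves the claim about $\nn$. For the other claim observe that, up to normalization, $y_n=-(\lambda+\gamma)R(t)x_n$ is a one-to-one correspondence between the singular sequences $(x_n)$ of $R(t)$ and $(y_n)$ of $H(t)$, and that $x_n-y_n\to0$.
\end{proof}

If the family is bounded, $s,t\in I$, $H(s)x=\lambda x$ and $H(t)y=\mu y$, then
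\begin{equation}\label{eq:fh}
(\lambda-\mu)\la x,y\ra=\la(H(s)-H(t))x,y\ra.
\end{equation}
This identity yields the following forms of the Feynman--Hellmann formula.

\begin{lemma}\label{lem:fh}
Let the family be bounded.
\begin{enumerate}
\item[(a)] Suppose that $H(t)x(t)=\lambda(t)x(t)$ near $t_0$ and $x(t)\to x(t_0)\neq0$ as $t\to t_0$. Then $(\lambda(s)-\lambda(t))/(s-t)$ tends to the slope of $x(t_0)$ as $s,t\to t_0$, $s\ne t$. In particular, $\lambda$ is Lipschitz continuous near $t_0$.
\item[(b)] Suppose that $H(t_n)x_n=\lambda_nx_n$, where $t\ne t_n\to t$, $x_n\rightharpoonup x$ and $(\lambda_n-\lambda)/(t_n-t)\to c$. Then $x\in\nn(t,\lambda,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), divide (\ref{eq:fh}) by $s-t$. In (b) we have $\lambda_n\to\lambda$ and so $H(t)x=\lambda x$. Now apply (\ref{eq:fh}) to $x_n$ and $y\in\ker(H(t)-\lambda)$, divide by $t_n-t$ and let $n\to\infty$.
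\end{proof}

In particular, a persistent eigenvector of $H(t)$ with eigenvalue $\lambda$ and slope $c$ lies in $\nn(t,\lambda,c)$.

\section{Main results}

Throughout this section $H(t)$, $t\in I$, is a holomorphic family.

\begin{thm}\label{thm:main}
Let $c\notin\nume(t_0,\lambda_0)$ and suppose that $\nn=\nn(t_0,\lambda_0,c)\neq\{0\}$ is spanned by persistent eigenvectors. Then near $t_0$ there are real analytic functions $\lambda_j(t)\in\mr$ and $u_j(t)\in\hil$, $1\le j\le m=\dim\nn$, such that
\[ H(t)u_j(t)=\lambda_j(t)u_j(t),\qquad\la u_j(t),u_k(t)\ra=\delta_{jk}, \]
and such that the $u_j(t_0)$ span $\nn$. If $x(t)$ are any eigenvectors of $H(t)$ converging to a non-zero element of $\nn$ as $t\to t_0$, then for $t$ near $t_0$ the eigenvalue of $x(t)$ is one of the $\lambda_j(t)$.
\end{thm}

The proof is given in Section 4. For a simple eigenvalue we obtain the statement announced in the introduction.

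\begin{cor}\label{cor:simple}
Suppose that $H(t)x(t)=\lambda(t)x(t)$ near $t_0$ and $x(t)\to x(t_0)\ne0$ as $t\to t_0$. If $\lambda(t_0)$ is simple and the slope of $x(t_0)$ is not in $\nume(t_0,\lambda(t_0))$, then $\lambda$ is analytic near $t_0$, and the eigenvectors can be chosen analytically.
\end{cor}

Theorem \ref{thm:main} should be compared with Howland's result \cite{How} quoted above. Conditions on the slope have appeared before in a different problem. Simon \cite{Sim} showed that an eigenvalue which reaches the bottom of the essential spectrum with non-zero speed, under a relatively compact perturbation, is still an eigenvalue at that moment. Lins \cite{Lins} generalized this by means of the essential numerical range.

\begin{question}
If $\dim\nn>1$, our proof needs all of $\nn$ to persist. Suppose only that there is one continuous family of eigenvectors $x(t)$ with $x(t_0)\in\nn$. Is its eigenvalue analytic at $t_0$?
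\end{question}

For most values of the parameter, persistence does not have to be assumed.

\begin{thm}\label{thm:gen}
There is a meagre set $Z\subset I$ such that for $t_0\in I\setminus Z$ every eigenvector of $H(t_0)$ is persistent, and all eigenvectors belonging to the same eigenvalue $\lambda_0$ have the same slope $c$. If $c\notin\nume(t_0,\lambda_0)$, then the conclusion of Theorem \ref{thm:main} holds with $\nn=\ker(H(t_0)-\lambda_0)$.
\end{thm}

The use of Baire category in the coupling constant goes back to the work of Gordon \cite{Gor} and of del Rio, Makarov and Simon \cite{DMS} on rank one perturbations.

\begin{proof}
By Lemma \ref{lem:red} we may assume that the family is bounded. Let $K$ run through the closed balls in $\hil\setminus\{0\}$ with rational radius and center in a fixed countable dense set. Since $K$ is weakly compact, the set $E_K$ of all $t$ such that $H(t)$ has an eigenvector in $K$ is closed in $I$. So $Z=\bigcup_K\partial E_K$ is meagre.

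Let $x_0$ be an eigenvector of $H(t_0)$, where $t_0\notin Z$. Then $t_0$ is an interior point of $E_K$ for every $K\ni x_0$. Hence the distance from $x_0$ to the set of eigenvectors of $H(t)$ tends to $0$ as $t\to t_0$, and $x_0$ is persistent. By Lemma \ref{lem:fh}, every non-zero vector in $\ker(H(t_0)-\lambda_0)$ is thus an eigenvector of the compression of $H'(t_0)$ to this space. So the compression is a scalar $c$, and $\ker(H(t_0)-\lambda_0)=\nn(t_0,\lambda_0,c)$.
\end{proof}

The next result makes no assumption on eigenvectors or multiplicities at all.

\begin{cor}\label{cor:compact}
Let the perturbation be relatively compact and let $\lambda:I\to\mr$ be continuous with $\lambda(t)\in\sigma_p(H(t))$ for all $t$. Then $\lambda$ is analytic on a dense open subset of $I$.
\end{cor}

\begin{proof}
As $I$ can be replaced by any subinterval, it is enough to find one interval of analyticity, and we may assume that $H(t)$ is bounded and $H'(t)$ is compact. Repeat the previous proof, admitting in the definition of $E_K$ only eigenvectors for $\lambda(t)$. This gives a meagre set $Z'$ such that for $t_0\notin Z'$ every eigenvector $x_0$ for $\lambda(t_0)$ is a limit of eigenvectors $x(t)$ for $\lambda(t)$.

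Fix such $t_0$, $x_0$ and $x(t)$. On a small open interval $J\ni t_0$ the function $\lambda$ is Lipschitz continuous and $\|x(t)-x_0\|\le\|x_0\|/2$. If $\lambda$ is constant on $J$ we are done. Otherwise $\lambda'(s)$ exists and is non-zero for some $s\in J$. Choose $s_n\to s$ with $s_n\notin Z'\cup\{s\}$ and $x(s_n)\rightharpoonup y$. Then $y\ne0$, and compactness and Lemma \ref{lem:fh}(b) give
\[ \la H'(s_n)x(s_n),x(s_n)\ra\to\la H'(s)y,y\ra=\lambda'(s)\|y\|^2\ne0. \]
So for large $n$ Theorem \ref{thm:main} applies to the whole eigenspace of $\lambda(s_n)$. Near $s_n$, the continuous function $\lambda$ therefore takes its values among finitely many analytic functions. It agrees with one of them on some interval $(s_n,s_n+\eps)$.
\end{proof}

Let us return to the numerical range of a bounded operator $T$. If $x(\theta)$ is a continuous family of unit eigenvectors of $\Re(e^{-i\theta}T)$ on an open interval, we call $z(\theta)=\la Tx(\theta),x(\theta)\ra$ a \emph{critical curve} of $T$. For a matrix these curves make up Kippenhahn's algebraic curve \cite{Kip}, whose convex hull is $\num(T)$. In infinite dimensions, Rellich's theorem applies as long as the eigenvalue is discrete. Now only the position of the point $z(\theta)$ itself matters.

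\begin{cor}
A critical curve which does not meet $\nume(T)$ is analytic on a dense open set of parameters. This set contains every $\theta$ for which the eigenvalue of $x(\theta)$ is simple.
\end{cor}

\begin{proof}
For $H(\theta)=\Re(e^{-i\theta}T)$ we have $H'(\theta)=\Im(e^{-i\theta}T)$. So $c\in\nume(\theta,\lambda)$ implies $e^{i\theta}(\lambda+ic)\in\nume(T)$. By Lemma \ref{lem:fh}(a), the eigenvalue $\lambda(\theta)$ of $x(\theta)$ is differentiable and $z(\theta)=e^{i\theta}(\lambda(\theta)+i\lambda'(\theta))$. Hence the slope $\lambda'(\theta)$ is never in $\nume(\theta,\lambda(\theta))$. Corollary \ref{cor:simple} settles the simple case. For every $\theta\notin Z$, Theorem \ref{thm:gen} shows as in the last proof that $\lambda$ is analytic on some interval $(\theta,\theta+\eps)$.
\end{proof}

The condition on the slope is needed even for perturbations of rank two.

\begin{ex}
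On $\mc\oplus L^2(0,1)$ let $A(a,g)=(0,\xi g)$ and $B(a,g)=(\la g,\sqrt\xi\ra,a\sqrt\xi)$, where $\xi$ is the variable in $(0,1)$. Then $0$ is a simple eigenvalue of $A$ with slope $0$. For $t\ne0$, the vector $(1,-t\sqrt\xi/(\xi+\mu))$ is an eigenvector of $A+tB$ with eigenvalue $-\mu$, where $\mu>0$ solves $\mu=t^2(1-\mu\log(1+1/\mu))$. These vectors converge to $(1,0)$ as $t\to0$, but $\mu=t^2+2t^4\log|t|+O(t^4)$ is not analytic.
\end{ex}

In the interior of the essential numerical range analyticity fails for every perturbation.

\begin{thm}\label{thm:sharp}
Let $B$ be bounded and selfadjoint, and let $f\in C^\infty(\mr,\mr)$ be such that $f'(0)$ is an interior point of the interval $\nume(B)$. Then there is a bounded selfadjoint operator $A$ such that $f(0)$ is a simple eigenvalue of $A$ and, for small $|t|$, $f(t)$ is an eigenvalue of $A+tB$ with an eigenvector depending continuously on $t$.
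\end{thm}

It remains to ask what is true without any condition on the slope. A continuous function $f$ on a compact set $E\subset\mr$ is \emph{operator Lipschitz} if
\[ \|f(X)-f(Y)\|\le C\|X-Y\| \]
for all selfadjoint $X,Y$ with spectra in $E$. The best constant is denoted by $\|f\|_{OL}$.

\begin{thm}\label{thm:char}
Let $J$ be a compact interval and let $\Sigma\subset J\times\mr$ be bounded. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma=\{(t,\lambda):t\in J,\ \lambda\in\sigma_p(H(t))\}$ for a bounded holomorphic family, defined near $J$, on a separable Hilbert space.
\item[(ii)] The same holds with a family of the form $H(t)=A+tB$.
\item[(iii)] $\Sigma$ is the union of at most countably many graphs of functions $f_n:E_n\to\mr$, where $E_n\subset J$ is compact and $\sup_n\|f_n\|_{OL}<\infty$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:sharp} and \ref{thm:char} are proved in Section 5.

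\begin{rem}
On a compact interval all $C^{1,\alpha}$ functions, $\alpha>0$, are operator Lipschitz, but not all $C^1$ functions are, see \cite{AP}. So every real $C^{1,\alpha}$ function on $J$ is the only eigenvalue of some family $A+tB$. On the other hand, by (iii) and Baire's theorem a continuous eigenvalue is operator Lipschitz on some subinterval. Hence a generic $C^1$ function is not an eigenvalue of any bounded holomorphic family on $\hil$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:red} we may assume that the family is bounded. Replacing it by $H(t_0+t)-\lambda_0-ct$, we may also assume that $t_0=\lambda_0=c=0$. We put $B=H'(0)$ and write $P$ for the orthogonal projection onto $\nn$. In this section $t=s+i\nu$ is complex, with $s,\nu\in\mr$. Note that $H(t)^*=H(\bar t)$.

Everything follows from the existence of a substitute for the Riesz projection.

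\begin{prop}\label{prop}
On a disk around $0$ there is a holomorphic function $\Pi(t)$ whose values are projections of rank $m$, such that $\Pi(0)=P$, $\Pi(t)^*=\Pi(\bar t)$ and $\Pi(t)H(t)=H(t)\Pi(t)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small real $s$, the operator
\[ U(s)=\Pi(s)\big(P\Pi(s)|_\nn\big)^{-1/2} \]
is an isometry of $\nn$ onto the invariant subspace $\ran\Pi(s)$ of $H(s)$, and it is analytic in $s$. By the finite dimensional case of Rellich's theorem \cite[Section II.6]{Kato}, the Hermitian matrices $U(s)^*H(s)U(s)$ have analytic eigenvalues $\lambda_j(s)$ and an analytic orthonormal basis of eigenvectors. Applying $U(s)$ to this basis gives the $u_j(s)$. If eigenvectors $x(s)$ converge to a non-zero element of $\nn$, then for small $s$ the vector $x(s)$ is not orthogonal to all $u_j(s)$. So it shares its eigenvalue with one of them.
\end{proof}

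\begin{rem}
As in complex scaling \cite{AC}, we will make the eigenvalue isolated by a complex deformation. Here the deformation is the perturbation itself: for non-real $t$, the essential spectrum leaves the real axis at a speed different from that of the eigenvalue. The hypothesis $c\notin\nume(t_0,\lambda_0)$ takes over the role which the Mourre estimate has in \cite{EMR}.
\end{rem}

We prove the proposition in four steps. The first one does not use persistence.

\begin{lemma}\label{lem:est}
There is $\delta>0$ such that
\[ \|(H(t)-\lambda)z\|\ge\delta|\nu|\,\|z\| \]
whenever $|t|\le\delta$, $|\lambda|\le\delta|t|$, $|\Im\lambda|\le\delta|\nu|$ and $\|Pz\|\le\delta\|z\|$.
\end{lemma}

\begin{proof}
If not, there are $t_n=s_n+i\nu_n\to0$ with $\nu_n\ne0$, numbers $\lambda_n=o(|t_n|)$ with $\Im\lambda_n=o(|\nu_n|)$, and unit vectors $z_n$ such that
\begin{equation}\label{eq:zn}
Pz_n\to0,\qquad(H(t_n)-\lambda_n)z_n=o(|\nu_n|).
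\end{equation}
We may assume that $z_n\rightharpoonup z$. Since $H(t_n)-\lambda_n=H(0)+t_nB+o(|t_n|)$, we have
\[ H(0)z_n+t_nBz_n=o(|t_n|). \]
Thus $H(0)z_n\to0$ and $H(0)z=0$. Taking the scalar product with $y\in\ker H(0)$ and dividing by $t_n$, we also get $\la Bz,y\ra=0$. So $z\in\nn$, and $Pz=0$ forces $z=0$. Hence $(z_n)$ is a singular sequence for $H(0)$ at $0$.

Next, $H(t_n)=H(s_n)+i\nu_n(B+o(1))$ and $H(s_n)$ is selfadjoint. Therefore
\[ \Im\la(H(t_n)-\lambda_n)z_n,z_n\ra=\nu_n\big(\la Bz_n,z_n\ra+o(1)\big). \]
By (\ref{eq:zn}) this gives $\la Bz_n,z_n\ra\to0$, which contradicts $0\notin\nume(0,0)$.
\end{proof}

Now choose a basis $x_1(0),\dots,x_m(0)$ of $\nn$ consisting of persistent vectors. For small real $s$, let $x_j(s)$ be eigenvectors of $H(s)$ with eigenvalues $\mu_j(s)$ such that $x_j(s)\to x_j(0)$. By Lemma \ref{lem:fh}(a),
\begin{equation}\label{eq:mu}
\mu_j(0)=0,\qquad\mu_j(s)-\mu_j(s')=o(|s-s'|)\quad(s,s'\to0).
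\end{equation}
We extend the eigenvectors to complex $t$ by
\[ x_j(t)=x_j(s)+i\big(x_j(s+\nu)-x_j(s)\big). \]
In the next two lemmas, all Landau symbols refer to the limit $t\to0$, $\nu\ne0$, with no restriction on the ratio $\nu/s$.

\begin{lemma}\label{lem:quasi}
We have $x_j(t)=x_j(0)+o(1)$ and $(H(t)-\mu_j(s))x_j(t)=o(|\nu|)$.
\end{lemma}

\begin{proof}
The first claim is clear. Put $L=H(s)-\mu_j(s)$. By (\ref{eq:mu}),
\[ H(s+\nu)-\mu_j(s+\nu)=L+\nu(B+o(1)), \]
and this operator annihilates $x_j(s+\nu)$. Since $Lx_j(s)=0$, we obtain
\[ Lx_j(t)=iLx_j(s+\nu)=-i\nu\big(Bx_j(0)+o(1)\big). \]
On the other hand, $(H(t)-H(s))x_j(t)=i\nu(Bx_j(0)+o(1))$. Adding the last two identities proves the lemma.
\end{proof}

Let $D(t)$ be the union of the closed disks of radius $\delta|\nu|/2$ around the real points $\mu_1(s),\dots,\mu_m(s)$. Its boundary $\Gamma(t)$ consists of the points at distance exactly $\delta|\nu|/2$ from the set of centers, and it has length at most $\pi m\delta|\nu|$.

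\begin{lemma}\label{lem:riesz}
For small non-real $t$, the contour $\Gamma(t)$ lies in the resolvent set of $H(t)$. The Riesz projection
\[ \Pi(t)=\frac1{2\pi i}\int_{\Gamma(t)}(\lambda-H(t))^{-1}\,d\lambda \]
is holomorphic for these $t$ and satisfies $\Pi(t)^*=\Pi(\bar t)$ and $\Pi(t)=P+o(1)$. In particular, it has rank $m$.
\end{lemma}

\begin{proof}
Let $X(t):\mc^m\to\hil$ be the operator with columns $x_j(t)$, and let $M$ be the diagonal matrix with entries $\mu_j(s)$. Lemma \ref{lem:quasi}, applied to $t$ and $\bar t$, says that $X(t)=X(0)+o(1)$ and
\begin{equation}\label{eq:XM}
H(t)X(t)=X(t)M+o(|\nu|),\qquad X(\bar t)^*H(t)=MX(\bar t)^*+o(|\nu|).
\end{equation}
The matrix $G=X(\bar t)^*X(t)$ converges to the invertible matrix $X(0)^*X(0)$. So $Q=X(t)G^{-1}X(\bar t)^*$ is a projection with $Q=P+o(1)$. Put
\[ \widetilde H=X(t)MG^{-1}X(\bar t)^*+(1-Q)H(t)(1-Q). \]
This operator commutes with $Q$. By (\ref{eq:XM}), its first term equals $H(t)Q+o(|\nu|)$, and $QH(t)(1-Q)=o(|\nu|)$. Hence
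\begin{equation}\label{eq:close}
H(t)-\widetilde H=o(|\nu|).
\end{equation}

Let $t$ be small and $\lambda\in D(t)$. By (\ref{eq:mu}) we have $|\lambda|\le\delta|t|$ and $|\Im\lambda|\le\delta|\nu|$. Moreover, $\|Pz\|=\|(P-Q)z\|\le\delta\|z\|$ for $z\in\ker Q$. So Lemma \ref{lem:est} and (\ref{eq:close}) give
\[ \|(\widetilde H-\lambda)z\|\ge\tfrac12\delta|\nu|\,\|z\|\qquad(z\in\ker Q). \]
Using $\bar t$ and $\bar\lambda$, we get the same bound for $(\widetilde H-\lambda)^*$ on $\ker Q^*$. Thus $\widetilde H-\lambda$ is invertible on $\ker Q$, and the inverse has norm at most $2/(\delta|\nu|)$. On $\ran Q$, the operator $\widetilde H$ is similar to $M$ by means of $X(t)$, and the condition number of this similarity stays bounded.

It follows that $\|(\lambda-\widetilde H)^{-1}\|\le C/|\nu|$ on $\Gamma(t)$, and that the Riesz projection of $\widetilde H$ for this contour is $Q$. By (\ref{eq:close}) and a Neumann series, $\lambda-H(t)$ is invertible as well, and
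\[ (\lambda-H(t))^{-1}-(\lambda-\widetilde H)^{-1}=o(1/|\nu|) \]
uniformly on $\Gamma(t)$. Since $\Gamma(t)$ has length $O(|\nu|)$, we conclude that $\Pi(t)=Q+o(1)=P+o(1)$.

The $\mu_j$ are continuous near $0$. So for $t'$ close to $t$, the sets $D(t')$ and $D(t)$ differ only in a small neighborhood of $\Gamma(t)$, and this neighborhood lies in the resolvent set of $H(t')$. Hence $\Pi(t')$ can be computed with the fixed contour $\Gamma(t)$, which proves holomorphy. Finally, $D(\bar t)=D(t)$ is symmetric about the real axis, so $\Pi(t)^*=\Pi(\bar t)$.
\end{proof}

The contours collapse as $t$ approaches the real axis. Nevertheless, the projections converge.

\begin{lemma}\label{lem:bdry}
For every sufficiently small real $s$, the norm limits of $\Pi(s+i\nu)$ for $\nu\downarrow0$ and $\nu\uparrow0$ exist and are equal.
\end{lemma}

\begin{proof}
Fix $s$. Choose $s_n\to s$, $s_n\ne s$, such that for every $j$
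\[ x_j(s_n)\rightharpoonup y_j,\qquad\frac{\mu_j(s_n)-\mu_j(s)}{s_n-s}\to c_j. \]
By Lemma \ref{lem:fh}(b), $y_j\in\nn(s,\mu_j(s),c_j)$. If $s$ is small enough, then the $y_j$ are close to the $x_j(0)$ and hence linearly independent. We may also assume that $|\mu_j(s)|\le\delta|s|$, that $|c_j|\le\delta$, and that $\|\Pi(s+i\nu)-P\|\le\delta$ for small $\nu\ne0$.

Put $L=H(s)-\mu_j(s)$ and $L'=H'(s)-c_j$. Then $Ly_j=0$ and $L'y_j\perp\ker L$. By the spectral theorem,
\[ w_\nu:=-i\nu(L+i\nu)^{-1}L'y_j\to0\qquad(\nu\to0). \]
For $t=s+i\nu$ and $\lambda=\mu_j(s)+i\nu c_j$ we have $H(t)-\lambda=L+i\nu L'+O(\nu^2)$. Since $Lw_\nu=-i\nu L'y_j-i\nu w_\nu$, this gives
\[ (H(t)-\lambda)(y_j+w_\nu)=i\nu(L'-1)w_\nu+O(\nu^2)=o(|\nu|)\qquad(\nu\to0). \]
As $\Pi(t)$ is bounded and commutes with $H(t)$, the same estimate holds with $z_\nu=(1-\Pi(t))(y_j+w_\nu)$ in place of $y_j+w_\nu$. But $z_\nu\in\ker\Pi(t)$, so $\|Pz_\nu\|\le\delta\|z_\nu\|$, and Lemma \ref{lem:est} shows that $z_\nu\to0$. Thus $\Pi(s+i\nu)y_j\to y_j$ as $\nu\to0$ from either side.

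Let $Y:\mc^m\to\hil$ have the columns $y_j$, and put $Y_\nu=\Pi(s+i\nu)Y$. We have shown that $Y_\nu\to Y$. For small $\nu$, the rank $m$ projection $\Pi(s+i\nu)$ therefore has the range $\ran Y_\nu$, and its adjoint has the range $\ran Y_{-\nu}$. Consequently,
\[ \Pi(s+i\nu)=Y_\nu(Y_{-\nu}^*Y_\nu)^{-1}Y_{-\nu}^*\to Y(Y^*Y)^{-1}Y^*\qquad(\nu\to0).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take a small square centered at $0$, with sides parallel to the axes. Add the Cauchy formulas for $\Pi$ on its two parts $\{\nu>\eps\}$ and $\{\nu<-\eps\}$, and let $\eps\downarrow0$. Since $\Pi$ is bounded, Lemma \ref{lem:bdry} and dominated convergence show that the integrals along the real axis cancel. So $\Pi$ is the Cauchy integral of its values on the boundary of the square, and it extends holomorphically to the whole interior. The remaining properties follow from Lemma \ref{lem:riesz} by continuity.
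\end{proof}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:char}}

From now on $t$ is real again. Both constructions start from a converse of (\ref{eq:fh}).

\begin{lemma}\label{lem:model}
Let $E\subset\mr$ and $f:E\to\mr$, and let the vectors $x(t)$, $t\in E$, span a dense subspace of a Hilbert space $\hil_0$. Suppose that $S$, $F$ and $B_0=B_0^*$ are bounded operators on $\hil_0$ such that $Sx(t)=tx(t)$, $Fx(t)=f(t)x(t)$ and
\begin{equation}\label{eq:B0}
(s-t)\la B_0x(s),x(t)\ra=(f(s)-f(t))\la x(s),x(t)\ra\qquad(s,t\in E).
\end{equation}
Then $A_0=F-B_0S$ is selfadjoint, and $(A_0+tB_0)x(t)=f(t)x(t)$ for $t\in E$.
\end{lemma}

\begin{proof}
Equation (\ref{eq:B0}) says precisely that $\la A_0x(s),x(t)\ra=\la x(s),A_0x(t)\ra$. The second claim follows from $A_0+tB_0=F-B_0(S-t)$.
\end{proof}

Unwanted eigenvectors will be removed by a coupling to continuous spectrum, as in the Friedrichs model.

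\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Adding scalars to $A$ and $B$, we may assume that $f(0)=f'(0)=0$. Choose $\eta>0$ such that $\pm\eta$ are interior points of $\nume(B)$.

Let $\hil_0$ be the Sobolev space $H^1(-1,1)$ and let $k_\tau\in\hil_0$ represent evaluation at $\tau\in[-1,1]$. These vectors depend continuously on $\tau$ and span a dense subspace. For $\varphi\in C^1[-1,1]$ let $M_\varphi$ be the adjoint of multiplication by $\bar\varphi$. Then $M_\varphi k_\tau=\varphi(\tau)k_\tau$ and $\|M_\varphi\|\le C\|\varphi\|_{C^1}$. As $r\to0$, the functions
\[ \Phi_r(\sigma,\tau)=\int_0^1f'\big(r\theta\sigma+r(1-\theta)\tau\big)\,d\theta \]
tend to $0$ locally uniformly, together with all derivatives. We multiply by a fixed cutoff function and expand in a Fourier series. With $e_j(\tau)=e^{ij\tau}$, this gives
\[ \Phi_r(\sigma,\tau)=\sum_{j,l}\alpha_{jl}\,e_j(\sigma)\overline{e_l(\tau)}\quad\text{on }[-1,1]^2,\qquad\sum_{j,l}|\alpha_{jl}|(1+|j|)(1+|l|)\to0. \]
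Fix $r>0$ so small that $B_0=\sum\alpha_{jl}M_{e_l}^*M_{e_j}$ has norm less than $\eta$. Since $\la B_0k_\sigma,k_\tau\ra=\Phi_r(\sigma,\tau)\la k_\sigma,k_\tau\ra$, the operator $B_0$ is selfadjoint, and Lemma \ref{lem:model} applies with
\[ E=[-r,r],\qquad x(t)=k_{t/r},\qquad S=M_{r\tau},\qquad F=M_{f(r\tau)}. \]
The polynomials vanishing at $0$ are dense in $\{k_0\}^\perp$, so $\ker S=\mc x(0)$.

Next, we realize $B_0$ as a compression of $B$. The numerical range of the compression of $B$ to any subspace of finite codimension contains $\pm\eta$. So we can inductively choose an orthonormal sequence $(v_n)$ with $\la Bv_n,v_l\ra=(-1)^n\eta\,\delta_{nl}$. Discard infinitely many of these vectors, keeping infinitely many of each parity. The remaining ones span a copy of $\hil_0\oplus\hil_0$ on which $B$ has the compression $\eta\oplus(-\eta)$. We identify $\hil_0$ with a subspace of this copy by the isometry
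\[ x\mapsto(2\eta)^{-1/2}\big((\eta+B_0)^{1/2}x,\ (\eta-B_0)^{1/2}x\big). \]
Then $Bx=B_0x+Cx$ for $x\in\hil_0$, where $C:\hil_0\to\hil_0^\perp$. Since $\|Bx\|\ge\eta\|x\|$ on $\hil_0$, the operator $C$ is bounded below. Its range is orthogonal to the discarded vectors, so it is a closed subspace of $\hil_0^\perp$ of infinite dimension and codimension. Hence we can identify $\hil_0^\perp$ with $L^2((-1,1);\hil_0)$ in such a way that $\ran C$ consists of the constant functions.

Let $\Xi$ be multiplication by the variable $\xi\in(-1,1)$, and on $\hil=\hil_0\oplus\hil_0^\perp$ put
\[ A=\begin{pmatrix}A_0&-(CS)^*\\-CS&\Xi\end{pmatrix}. \]
Then $(x(t),0)$ is an eigenvector of $A+tB$ with eigenvalue $f(t)$. If $A(x,y)=0$, then $\xi y(\xi)=CSx$ is constant. As $y$ is square integrable, this forces $y=0$ and $CSx=0$. So $x\in\mc x(0)$, and the eigenvalue $0$ is simple.
\end{proof}

For Theorem \ref{thm:char} we use the description of operator Lipschitz functions by Schur multipliers, see Aleksandrov and Peller \cite[Chapters II and III]{AP}: \emph{a function $f$ on a compact set $E\subset\mr$ is operator Lipschitz if and only if there are a Hilbert space $\kil$ and bounded maps $u,v:E\to\kil$ such that}
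\begin{equation}\label{eq:fact}
f(s)-f(t)=(s-t)\la u(s),v(t)\ra\qquad(s,t\in E).
\end{equation}
\emph{The infimum of $\sup\|u\|\cdot\sup\|v\|$ is comparable to $\|f\|_{OL}$, with absolute constants.}

Here $\kil$ can be taken separable. Indeed, keep $u$ and $v$ on a countable dense subset of $E$, and redefine them at each other point as weak limits along a sequence from this subset converging to that point. Passing to the limit first in $s$ and then in $t$, we see that (\ref{eq:fact}) is preserved.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Clearly (ii) implies (i).

(i) $\Rightarrow$ (iii). For a unit vector $e$, let $\Sigma_e$ be the set of all $(t,\lambda)\in J\times\mr$ such that $H(t)(e+y)=\lambda(e+y)$ for some $y\perp e$ with $\|y\|\le1/2$. By weak compactness $\Sigma_e$ is compact. As $e$ runs through a countable dense subset of the unit sphere, these sets cover $\Sigma$. Two vectors of the form $e+y$ are never orthogonal, so $\Sigma_e$ is the graph of a function $f$ on a compact set $E$.

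For $t\in E$ choose a corresponding eigenvector $x_t=e+y_t$. Let $\Gamma$ be a fixed contour around $J$ in the domain of holomorphy. By (\ref{eq:fh}) and Cauchy's formula,
\[ f(s)-f(t)=(s-t)\cdot\frac1{2\pi i}\int_\Gamma\Big\la\frac{H(\zeta)x_s}{\zeta-s},\frac{x_t}{\bar\zeta-t}\Big\ra\,d\zeta\cdot\sum_{n\ge0}\big\la(-y_s)^{\otimes n},y_t^{\otimes n}\big\ra, \]
because the series equals $1/\la x_s,x_t\ra$. The integral and the series are both scalar products of a vector depending on $s$ with a vector depending on $t$. These vectors are bounded independently of $s$, $t$ and $e$. Taking tensor products, we obtain (\ref{eq:fact}) with a uniform bound.

(iii) $\Rightarrow$ (ii). If $\Sigma$ is empty, take $B=0$ and $A$ without eigenvalues. Otherwise, by forming an orthogonal sum, it suffices to treat a single graph $\Sigma_f=\{(t,f(t)):t\in E\}$, provided that our bounds for $\|A\|$ and $\|B\|$ depend only on $J$ and on bounds for $\sup|f|$ and $\|f\|_{OL}$. This will be evident from the construction.

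Choose $u,v$ as in (\ref{eq:fact}), with $\kil$ separable and $\sup\|u\|=\sup\|v\|$ bounded in terms of $\|f\|_{OL}$. Let $k(t)\in H^2(\mr^2)$ represent evaluation at $(t,f(t))$. Put
\[ a(t)=\eps\big(u(t),v(t),k(t)\big)\in\kil_1:=\kil\oplus\kil\oplus H^2(\mr^2), \]
where $\eps>0$ is chosen such that $\|a(t)\|\le1/2$. In the Fock space $\bigoplus_{n\ge0}\kil_1^{\otimes n}$ consider the vectors $x(t)=\bigoplus_na(t)^{\otimes n}$, which are the kernel functions of the Drury--Arveson space \cite{Arv}. Let $\hil_0$ be their closed span.

For $b\in\kil_1$, the annihilation operator $a_1\otimes\dots\otimes a_n\mapsto\la a_1,b\ra\,a_2\otimes\dots\otimes a_n$ has norm $\|b\|$ and maps $x(t)$ to $\la a(t),b\ra x(t)$. Taking $b=(0,0,\bar\varphi/\eps)$, we get for every $\varphi\in C_0^\infty(\mr^2)$ a bounded operator $M_\varphi$ on $\hil_0$ with
\[ M_\varphi x(t)=\varphi(t,f(t))\,x(t). \]
The map $\varphi\mapsto M_\varphi$ is linear and multiplicative, and $M_\varphi$ depends only on the values of $\varphi$ on $\Sigma_f$. Let $S$ and $F$ correspond to the two coordinate functions. If $(t,\lambda)\in\mr^2\setminus\Sigma_f$, there are $\varphi_1,\varphi_2$ with $\varphi_1(p)(p_1-t)+\varphi_2(p)(p_2-\lambda)=1$ for $p\in\Sigma_f$. Then $M_{\varphi_1}(S-t)+M_{\varphi_2}(F-\lambda)=1$, and so
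\begin{equation}\label{eq:joint}
\ker(S-t)\cap\ker(F-\lambda)=\{0\}\qquad\text{for }(t,\lambda)\notin\Sigma_f.
\end{equation}

Define the selfadjoint operator $K(a_1,a_2,a_3)=(a_2,a_1,0)/(2\eps^2)$ on $\kil_1$. Let it act on the first factor of $\kil_1^{\otimes n}$ for $n\ge1$, and as $0$ for $n=0$. Its compression $B_0$ to $\hil_0$ satisfies
\[ \la B_0x(s),x(t)\ra=\tfrac12\big(\la u(s),v(t)\ra+\la v(s),u(t)\ra\big)\la x(s),x(t)\ra. \]
Since $f$ is real, (\ref{eq:fact}) implies (\ref{eq:B0}). Let $A_0$ be given by Lemma \ref{lem:model}.

Finally, put $\varrho=1+\max_{t\in J}\|A_0+tB_0\|$ and choose $0<\eta\le1$ such that $2\varrho\eta^2\|S-t\|^2<1$ on $J$. Define $G:\hil_0\to L^2((-\varrho,\varrho);\hil_0)$ by $(Gx)(\xi)=\eta(\varrho-|\xi|)^{1/2}x$, let $\Xi$ be multiplication by $\xi$, and set
\[ A+tB=\begin{pmatrix}A_0+tB_0&(S-t)^*G^*\\G(S-t)&\Xi\end{pmatrix}. \]
For $t\in E$, the vector $(x(t),0)$ is an eigenvector with eigenvalue $f(t)$. Conversely, let $t\in J$ and let $(x,y)$ be an eigenvector with eigenvalue $\lambda$. The second row gives
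\[ y(\xi)=\eta\,\frac{(\varrho-|\xi|)^{1/2}}{\lambda-\xi}\,(S-t)x, \]
so $x\ne0$. If $|\lambda|\ge\varrho$, then the first row yields
\[ \|x\|\le\|(A_0+tB_0-\lambda)x\|=\|(S-t)^*G^*y\|\le2\varrho\eta^2\|S-t\|^2\|x\|, \]
which is impossible. So $|\lambda|<\varrho$. Since $y$ is square integrable, it follows that $(S-t)x=0$ and $y=0$. The first row now reads $Fx=\lambda x$, and (\ref{eq:joint}) shows that $(t,\lambda)\in\Sigma_f$.
\end{proof}

\section{Schr\"odinger operators}

We turn to the operators $H(t)=-\Delta+V+tW$ in $L^2(\mr^d)$, where $V$ and $W$ are real and satisfy the following conditions.
\begin{enumerate}
\item[(A1)] $V_+\in L^1_{loc}(\mr^d)$, and $V_-$ is form bounded with respect to $-\Delta$ with relative bound less than $1$.
\item[(A2)] $W=W_1+W_2$, where $|W_1|^{1/2}(1-\Delta)^{-1/2}$ is compact and $W_2$ is bounded.
\end{enumerate}
Then $H(t)$, defined as a form sum, is a holomorphic family on $\mr$ whose form domain is continuously embedded in $H^1(\mr^d)$. Let $w_-$ and $w_+$ be the lower and upper limits of $W_2(x)$ for $|x|\to\infty$. A singular sequence tends to $0$ weakly in $H^1$, and hence strongly in $L^2_{loc}$. Therefore
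\begin{equation}\label{eq:w}
\nume(t,\lambda)\subset[w_-,w_+]\qquad(t,\lambda\in\mr).
\end{equation}

\begin{thm}\label{thm:schr}
Assume (A1) and (A2). Let $\psi$ be a normalized eigenfunction of $H(t_0)$ with eigenvalue $\lambda_0$, and let $\int W|\psi|^2\notin[w_-,w_+]$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda_0$ is simple and $\psi$ is persistent.
\item[(ii)] $t_0$ is not in the meagre set $Z$ of Theorem \ref{thm:gen}.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main} holds with $\nn=\ker(H(t_0)-\lambda_0)$. Moreover, $e^{b|x|}\psi\in L^2(\mr^d)$ for some $b>0$.
\end{thm}

For isolated eigenvalues, exponential decay follows from the method of Combes and Thomas \cite{CT}. We apply their method at non-real $t$ and return to the real axis by subharmonicity.

\begin{proof}
The first claim follows from (\ref{eq:w}) and Theorems \ref{thm:main} and \ref{thm:gen}. It suffices to prove decay for each of the vectors $u_j(t_0)$. As in Section 4, we pass to the bounded family
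\[ \widehat H(t)=R(t_0+t)-\alpha-\beta t, \]
where $R$ is given by Lemma \ref{lem:red}, and $\alpha,\beta\in\mr$ are such that eigenvalue and slope vanish at $t=0$. On a small complex disk $|t|\le r$, the function $u(t)=u_j(t_0+t)$ is holomorphic, and $\widehat H(t)u(t)=\mu(t)u(t)$. Here $\mu$ is holomorphic, real on the real axis, and $\mu(0)=\mu'(0)=0$. Let $\delta$ and $P$ be as in Lemma \ref{lem:est}. Decreasing $r$, we may assume that $r\le\delta$ and $|\mu'|\le\delta$. Then $|\mu(t)|\le\delta|t|$ and $|\Im\mu(t)|\le\delta|\Im t|$.

Let $\varphi(x)=a\min(|x|,n)$ with $0<a\le1$. Multiplication by $e^{\pm\varphi}$ preserves the form domain. Replacing the arguments $f,g$ of the form $h(t_0+t)$ by $e^{-\varphi}f,e^\varphi g$ changes its value by
\[ \int\big(\bar g\,\nabla\varphi\cdot\nabla f-f\,\nabla\varphi\cdot\nabla\bar g-|\nabla\varphi|^2f\bar g\big), \]
which is at most $3a\|f\|_{H^1}\|g\|_{H^1}$ in modulus. For small $r$ the forms $h(t_0+t)+\gamma$ are uniformly coercive. So for small $a$ we have, uniformly in $n$ and $|t|\le r$,
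\[ \|e^\varphi\widehat H(t)e^{-\varphi}-\widehat H(t)\|\le Ca. \]

Now let $t$ be non-real, $a=\kappa|\Im t|$ and $z=e^\varphi u(t)$. If $\kappa>0$ is small enough, independently of $t$ and $n$, then
\[ \|(\widehat H(t)-\mu(t))z\|\le C\kappa|\Im t|\,\|z\|<\delta|\Im t|\,\|z\|. \]
By Lemma \ref{lem:est} this is only possible if $\|Pz\|>\delta\|z\|$. Let $\chi_\ell$ denote the indicator function of $\{|x|>\ell\}$. As $P$ has finite rank, we can fix $\ell_0$ with $\|P\chi_{\ell_0}\|\le\delta/2$. Then
\[ \delta\|z\|\le\tfrac12\delta\|z\|+e^{a\ell_0}\|u(t)\|, \]
so $\|z\|$ is bounded uniformly in $t$ and $n$. Letting $n\to\infty$, we obtain
\[ \|\chi_\ell u(t)\|\le C'e^{-\kappa|\Im t|\ell}\qquad(|t|\le r,\ \ell>0). \]
The function $t\mapsto\log\|\chi_\ell u(t)\|$ is subharmonic. Averaging it over the circle $|t|=r$ gives $\|\chi_\ell u(0)\|\le C'e^{-2\kappa r\ell/\pi}$. This proves the claim for every $b<2\kappa r/\pi$.
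\end{proof}

If $W$ is positive and decays, the condition on the slope holds automatically.

\begin{cor}
Assume (A1), and let $W>0$ be bounded with $W(x)\to0$ for $|x|\to\infty$. Then for all $t$ outside a meagre set, every eigenvalue of $-\Delta+V+tW$ has finite multiplicity and continues into analytic eigenvalue branches, and every eigenfunction decays exponentially.
\end{cor}

\begin{proof}
Take $W_2=0$ in Theorem \ref{thm:schr} and note that $\int W|\psi|^2>0$.
\end{proof}

\begin{ex}
Theorem \ref{thm:schr} is also an instability criterion, and it needs no golden rule. Let $\psi$ belong to a simple eigenvalue of $-\Delta+V$ and suppose that it does not decay exponentially. This is the case for the von Neumann--Wigner eigenfunction in $d=1$. If $W$ is bounded and tends to $0$ at infinity, and if $\int W|\psi|^2\ne0$, then $\psi$ is not persistent.
\end{ex}

\begin{question}
The operators constructed in Section 5 are not Schr\"odinger operators. Which operator Lipschitz functions occur as eigenvalues of $-\Delta+V+tW$ with bounded, non-decaying $V$ and $W$?
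\end{question}

\end{document}
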